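\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[Powers of the equivariant Hopf map]{An elementary proof of the $\rho$-divisibility theorem for powers of the equivariant Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillou and Isaksen that determines the largest power of $\rho$ dividing $\eta^k$ in the $C_2$-equivariant stable homotopy ring. The computational inputs are five classical stable stems, all in dimensions at most $9$, and the order of the canonical generator of $\widetilde{KO}(\RP^n)$. The proof works with or without $2$-completion, and it also yields Landweber's theorem on fixed-point degrees.
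\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to explain the divisibility properties of the powers of the $C_2$-equivariant Hopf map by elementary means. Write $\R^{n,k}$ for the sum of $n-k$ trivial representations and $k$ sign representations of $C_2$, and $S^{n,k}$ for the associated sphere. The equivariant stable maps $S^{n,k} \to S^{0,0}$, taken up to homotopy, form a group $\pi^{C_2}_{n,k}$.

We are interested in two elements. The first is the class $\rho$ in $\pi^{C_2}_{-1,-1}$ of the inclusion $S^{0,0} \to S^{1,1}$. The second is the Hopf map $\eta$ in $\pi^{C_2}_{1,1}$, which is the projection $\C^2 - \{0\} \to \mathbb{CP}^1$ with $C_2$ acting by conjugation. On fixed points $\eta$ has degree $\pm 2$, so none of its powers vanish. Guillou and Isaksen \cite[Theorem 1.1]{GI} proved the following result in the $2$-complete setting.

\begin{thm}\label{mainthm}
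Write $k \geq 1$ as $4j + \varepsilon$ with $0 \leq \varepsilon \leq 3$. The largest $m$ for which $\rho^m$ divides $\eta^k$ is
\[
m = \begin{cases}
4j-1 & \text{if } \varepsilon = 0, \\
4j & \text{if } 1 \leq \varepsilon \leq 3.
\end{cases}
\]
This holds both integrally and after $2$-completion.
\end{thm}

Our main tool is a parity argument. An element is divisible by $\rho$ exactly when its underlying map is null, and the underlying map of an element of $\pi^{C_2}_{n,k}$ is killed by $2$ when the weight $k$ is odd. We check by hand that $\eta^4 = \rho^3 \alpha$ for some $\alpha$ in $\pi^{C_2}_{7,7}$. The underlying map of $\alpha$ is an element of $\Z/240$ that is killed by $2$, so it is also a \emph{multiple} of $2$. Hence $\rho$ divides $\alpha x$ for every $x$ of odd weight. This gives $\eta^4 x = \rho^4 y$, where $y$ again has odd weight, and the argument can be repeated. All of the divisibility in Theorem \ref{mainthm} arises in this way. Real $K$-theory shows that there is no more.

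As in \cite{GI}, a consequence is Bredon's conjecture \cite{Br} on fixed-point degrees, first proved by Landweber \cite{L}.

\begin{cor}\label{cor:Landweber}
Write $n \geq 1$ as $8j + \varepsilon$ with $0 \leq \varepsilon \leq 7$. The fixed-point degrees of the elements of $\pi^{C_2}_{n,n}$ are exactly the multiples of
\[
\begin{cases}
2^{4j+1} & \text{if } \varepsilon = 0, \\
2^{4j+\varepsilon} & \text{if } 1 \leq \varepsilon \leq 3, \\
2^{4j+4} & \text{if } 4 \leq \varepsilon \leq 7.
\end{cases}
\]
\end{cor}

Both results are proved at the end of Section \ref{sctn:fixed}, after the parity argument has been carried out in Sections \ref{sctn:underlying} and \ref{sctn:divisible}.

The proof in \cite{GI} computes infinite families of $\rho$-Bockstein differentials, runs the equivariant Adams spectral sequence in a region, and settles hidden extensions by comparison with $ko_{C_2}$. Belmont, Xu, and Zhang \cite[Proposition 4.4]{BXZ} obtain the theorem modulo nilpotent elements, taking Landweber's theorem as input. Landweber's theorem also follows, by \cite{BG}, from the work of Mahowald and Ravenel on stunted projective spaces \cite{MR}. Balderrama, Hou, and Zhang \cite{BHZ1} have extended it to cyclic $p$-groups using an equivariant form of the Adams conjecture. Fixed-point degrees alone determine $\eta^k$ only up to $\rho$-power torsion, whereas the parity argument produces exact equations. We use none of these results, and we need no $\mathrm{Ext}$ groups, Toda brackets, Adams operations, or information about the image of $J$.

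Several of our ingredients are old. The lemmas of Section \ref{sctn:underlying} and the quaternionic periodicity in Lemma \ref{lem:base} are standard tools from the work of Bredon, Landweber, and Araki and Iriye \cite{Br,L,AI}, and Lemma \ref{lem:base} itself concerns the range computed in \cite{AI}. The idea of bounding fixed-point degrees by $K$-theory goes back to Landweber \cite{L}; see also \cite{C,BHZ1}. Proposition \ref{prop:bound} is a version of that argument. Toda \cite{T2} similarly matched a bound from $KO(\RP^n)$ with a homotopy-theoretic construction to find the stable order of $\RP^{2n}$. The closest relative of our induction is the equivariant lift of the Adams self-map \cite{A2} to the cofiber of $[C_2]$, constructed in \cite[Proposition 8.23]{BC} and \cite{BHZ2}, with precursors in the work of Crabb \cite{C}. What we believe to be new is Proposition \ref{prop:period}, which reduces the existence half of the theorem to the case $k=4$ without constructing a self-map.

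\section{Notation}\label{sctn:notation}

Our grading agrees with \cite{GI}, but groups are not completed unless we say so. We use the following notation and foundational facts, for which see \cite{A3,M}.
\begin{enumerate}
\item
$\pi_*$ is the classical stable homotopy ring, with Hopf maps $\eta_\cl$ in $\pi_1$ and $\nu$ in $\pi_3$. Giving spheres the trivial action defines a ring map $\pi_* \to \pi^{C_2}_{*,0}$, and we keep the name $\nu$ for the image of $\nu$.
\item
$\pi^{C_2}_{n,k} E = [S^{n,k},E]^{C_2}$ for a genuine $C_2$-spectrum $E$, and $k$ is the \textbf{weight}. Homogeneous elements of $\pi^{C_2}_{*,*}$ commute up to units, so the order of factors does not affect divisibility.
\item
$U\colon \pi^{C_2}_{n,k} E \to \pi_n E$ is the underlying homomorphism, and $\phi\colon \pi^{C_2}_{n,n} \to \Z$ is the degree on geometric fixed points. For the sphere both are multiplicative, with $U(\rho) = 0$, $U(\eta) = \eta_\cl$, $\phi(\rho) = 1$, and $\phi(\eta) = \pm 2$.
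\item
$\pi^{C_2}_{0,0}$ is the Burnside ring. It has basis $1$ and $[C_2]$, where $U[C_2] = 2$ and $\phi[C_2] = 0$.
\item
$X_m$ is the unit sphere in $\R^{m,m}$. It is a free $C_2$-space with orbit space $\RP^{m-1}$. Because the action is free, the integer-graded equivariant stable cohomotopy of $X_m$ is isomorphic, as a $\pi_*$-module, to the stable cohomotopy of $\RP^{m-1}$.
\item
$KO_{C_2}$ is the spectrum of equivariant real $K$-theory, with underlying spectrum $KO$. Its unit $\pi^{C_2}_{0,0} \to RO(C_2)$ sends $[C_2]$ to $1 + \sigma$, where $\sigma$ is the sign representation. The restriction $RO(C_2) \to KO_{C_2}(X_m) \cong KO(\RP^{m-1})$ sends $\sigma$ to the tautological line bundle $L$.
\end{enumerate}

The groups $\pi^{C_2}_{n,k}$ are finitely generated. This follows from the tom Dieck splitting when $k=0$, and then for all $k$ from the cofiber sequence $(C_2)_+ \to S^{0,0} \to S^{1,1}$. The homotopy ring of the $2$-completed sphere is therefore $\pi^{C_2}_{*,*} \otimes \Z_2$.

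Besides Serre's theorem that $\pi_n$ is finite for $n>0$, we quote two classical calculations.
\begin{enumerate}
\item[(A)]
We have $\pi_4 = \pi_5 = 0$, $\pi_6 = \Z/2\{\nu^2\}$, and $\pi_7 \cong \Z/240$. The element $\nu^3$ is non-zero in $\pi_9 \cong (\Z/2)^3$. See \cite[Chapter XIV]{T1}.
\item[(B)]
The order of $1-L$ in $KO(\RP^n)$ is $2^{f(n)}$, where $f(n)$ counts the integers $s$ with $0 < s \leq n$ and $s \equiv 0,1,2,4 \pmod 8$. See \cite[Theorem 7.4]{A1}. In particular, $f(8j) = 4j$ and $f(8j+4) = 4j+3$.
\end{enumerate}

\section{The underlying homomorphism}\label{sctn:underlying}

We begin with a criterion for divisibility by $\rho$ and a constraint on underlying maps.

\begin{lem}\label{lem:criterion}
Let $E$ be a $C_2$-spectrum. An element $x$ of $\pi^{C_2}_{n,k} E$ is divisible by $\rho^m$ if and only if its restriction to $(X_m)_+ \wedge S^{n,k}$ is zero. In particular, $x$ is divisible by $\rho$ if and only if $U(x) = 0$.
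\end{lem}

\begin{proof}
Smash the cofiber sequence
\[
(X_m)_+ \longrightarrow S^{0,0} \xrightarrow{\ \rho^m\ } S^{m,m}
\]
with $S^{n,k}$ and map into $E$. When $m = 1$, we have $X_1 = C_2$ and the restriction is $U$.
\end{proof}

\begin{lem}\label{lem:odd}
If $x$ lies in $\pi^{C_2}_{n,k}$ with $k$ odd, then $2U(x) = 0$.
\end{lem}

\begin{proof}
The generator of $C_2$ acts with degree $(-1)^k = -1$ on $S^{n,k}$ and with degree $1$ on $S^{0,0}$. Since $x$ is equivariant, $U(x) = -U(x)$.
\end{proof}

\section{Some $\rho$-divisible elements}\label{sctn:divisible}

In this section we establish one relation in low degrees and then propagate it.

\begin{lem}\label{lem:base}
There is an element $\alpha$ of $\pi^{C_2}_{7,7}$ such that $\eta^4 = \rho^3 \alpha$.
\end{lem}

\begin{proof}
We show first that $\rho^3$ divides $\nu \eta^4$, and then that $\nu$ can be cancelled.

The product $\nu\eta$ lies in $\pi^{C_2}_{4,1}$. Since $\pi_4 = \pi_5 = 0$, two applications of Lemma \ref{lem:criterion} give $\nu \eta = \rho^2 w$ with $w$ in $\pi^{C_2}_{6,3}$. By (A), $U(w\eta)$ is a multiple of $\nu^2 \eta_\cl$, which is zero because $\nu\eta_\cl$ lies in $\pi_4$. So $\rho$ divides $w\eta$, and $\rho^3$ divides $\nu\eta^2$ and hence $\nu \eta^4$.

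Now let $M_n = [(X_3)_+ \wedge S^{n,4}, S^{0,0}]^{C_2}$, and let $r\colon \pi^{C_2}_{*,4} \to M_*$ be the restriction, which is a map of $\pi_*$-modules. By Lemma \ref{lem:criterion}, we know that $\nu \cdot r(\eta^4) = 0$, and we must show that $r(\eta^4) = 0$. It suffices to prove that $\nu\colon M_4 \to M_7$ is injective.

Regard $X_3$ as the sphere of purely imaginary unit quaternions. Then $(u,q) \mapsto (u,uq)$ is an isomorphism $X_3 \times \R^{4,0} \to X_3 \times \R^{4,4}$ of equivariant vector bundles. Passing to Thom spaces gives $(X_3)_+ \wedge S^{4,0} \cong (X_3)_+ \wedge S^{4,4}$, and thus isomorphisms of $\pi_*$-modules
\[
M_n \cong [(X_3)_+ \wedge S^{n,0}, S^{0,0}]^{C_2} \cong [\Sigma^n \RP^2_+, S^0].
\]
Stably, $\RP^2_+$ is $S^0 \vee (S^1 \cup_2 e^2)$. Projection to the top cell therefore gives an exact sequence of $\pi_*$-modules
\[
0 \longrightarrow \pi_{n+2}/2 \longrightarrow M_n \longrightarrow \pi_n \oplus \pi_{n+1}.
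\]
By (A), the only non-zero element of $M_4$ is the image of $\nu^2$. Its product with $\nu$ is the image of $\nu^3$ in $M_7$, and this is non-zero because $\nu^3$ is non-zero in $\pi_9/2$.
\end{proof}

\begin{prop}\label{prop:period}
If $x$ lies in $\pi^{C_2}_{n,k}$ with $k$ odd, then $\rho^{4j}$ divides $\eta^{4j} x$ for every $j \geq 0$.
\end{prop}

\begin{proof}
The element $\alpha$ of Lemma \ref{lem:base} has odd weight, so $2U(\alpha) = 0$ by Lemma \ref{lem:odd}. Thus $U(\alpha)$ is $0$ or $120$ in $\pi_7 \cong \Z/240$. In either case $U(\alpha) = 2a$ for some $a$ in $\pi_7$. Applying Lemma \ref{lem:odd} to $x$, we find that
\[
U(\alpha x) = a \cdot 2U(x) = 0.
\]
By Lemma \ref{lem:criterion}, $\alpha x = \rho y$ for some $y$ in $\pi^{C_2}_{n+8,k+8}$. Therefore
\[
\eta^4 x = \rho^3 \alpha x = \rho^4 y.
\]
Since $y$ also has odd weight, the result follows by induction on $j$.
\end{proof}

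\section{Fixed-point degrees}\label{sctn:fixed}

To rule out further divisibility, we only need to bound fixed-point degrees in dimensions divisible by $4$.

\begin{prop}\label{prop:bound}
We have $\phi(\pi^{C_2}_{8j,8j}) \subseteq 2^{4j+1}\Z$ for $j \geq 1$, and $\phi(\pi^{C_2}_{8j+4,8j+4}) \subseteq 2^{4j+4}\Z$ for $j \geq 0$.
\end{prop}

\begin{proof}
Let $n$ be a positive multiple of $4$, and let $x$ lie in $\pi^{C_2}_{n,n}$. The element $\rho^n x$ of the Burnside ring has underlying degree zero. So $\rho^n x = c\,(2 - [C_2])$ for some integer $c$, and $\phi(x) = 2c$.

Let $\bar{x}$ be the image of $x$ in $\pi^{C_2}_{n,n} KO_{C_2}$. Since $\pi_n$ is finite and $\pi_n KO \cong \Z$, we have $U(\bar{x}) = 0$. By Lemma \ref{lem:criterion}, $\rho$ divides $\bar{x}$, so $\rho^{n+1}$ divides $\rho^n \bar{x} = c\,(1 - \sigma)$. By the same lemma, $c\,(1-\sigma)$ restricts to zero on $X_{n+1}$. In other words, $c\,(1-L) = 0$ in $KO(\RP^n)$. Now (B) shows that $2^{f(n)+1}$ divides $2c = \phi(x)$.
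\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{mainthm}]
It is enough to prove the divisibility integrally and its sharpness after $2$-completion.

For $j \geq 1$, Proposition \ref{prop:period} with $x = \alpha$ shows that $\eta^{4j} = \eta^{4(j-1)} \rho^3 \alpha$ is divisible by $\rho^{4j-1}$. For $j \geq 0$, the same proposition with $x = \eta$ shows that $\rho^{4j}$ divides $\eta^{4j+1}$, and hence also $\eta^{4j+2}$ and $\eta^{4j+3}$.

For sharpness, extend $\phi$ linearly to $\pi^{C_2}_{n,n} \otimes \Z_2$. The inclusions of Proposition \ref{prop:bound} then hold with $\Z_2$ in place of $\Z$. If $\eta^{4j} = \rho^{4j} x$ with $j \geq 1$, then $x$ has degree $(8j,8j)$ and $\phi(x) = 2^{4j}$. This contradicts the first inclusion. If $\rho^{4j+1}$ divides $\eta^{4j+\varepsilon}$ with $1 \leq \varepsilon \leq 3$, then $\eta^{4j+3} = \rho^{4j+1} x$ for some $x$ of degree $(8j+4,8j+4)$, and $\phi(x) = \pm 2^{4j+3}$. This contradicts the second inclusion.
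\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Landweber}]
Let $I_n = \phi(\pi^{C_2}_{n,n})$. Multiplication by $\eta$ and by $\rho$ gives $2 I_n \subseteq I_{n+1} \subseteq I_n$. The factorizations of $\eta^{4j+1}$ and $\eta^{4j+4}$ in Theorem \ref{mainthm} show that $I_{8j+1}$ contains $2^{4j+1}$ and that $I_{8j+7}$ contains $2^{4j+4}$. Together with Proposition \ref{prop:bound}, this settles the cases $\varepsilon = 0$ and $4 \leq \varepsilon \leq 7$. For $1 \leq \varepsilon \leq 3$, we have
\[
2^{4j+\varepsilon} \in 2^{\varepsilon-1} I_{8j+1} \subseteq I_{8j+\varepsilon}
\qquad\text{and}\qquad
2^{4-\varepsilon} I_{8j+\varepsilon} \subseteq I_{8j+4} = 2^{4j+4}\Z,
\]
so $I_{8j+\varepsilon} = 2^{4j+\varepsilon}\Z$.
\end{proof}

\end{document}
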